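\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,stmaryrd}
\setenumerate[0]{label=(\roman*)}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Quot}{\mathsf{Quot}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ho}{\mathsf H}
\DeclareMathOperator{\rk}{\mathsf{rk}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\DeclareMathOperator{\sHom}{\mathcal{H}\mathit{om}}
\newcommand{\Fl}{\mathsf{Fl}}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IA}{\mathbb A}
\newcommand{\reg}{\mathcal O}
\newcommand{\sym}{\mathfrak S}
\newcommand{\td}{\llbracket d\rrbracket}
\newcommand{\bk}{\mathbf k}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
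\newcommand{\bP}{\mathbf P}
\newcommand{\bT}{\mathbf T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fY}{\mathfrak Y}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Tautological Bundles on Punctual Quot Schemes in Higher Dimension]{Extension Groups of Wedge Powers of Tautological Bundles on Punctual Quot Schemes in Higher Dimension}
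\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krug computed the extension groups between two tautological bundles on a punctual Quot scheme of a smooth curve. His conjectural generalisation to wedge powers was proved by Marian and Negu\c t. We prove both formulas over an arbitrary projective scheme, provided that the rank of the bundle defining the Quot scheme is large. For smooth varieties, the bound on the rank depends neither on the variety nor on its dimension. For smooth surfaces we find the optimal bound. It is independent of the length, and it admits one more tensor factor than the conjecture, at which point new summands appear.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a quasi-projective scheme over $\IC$ and let $E$ be a vector bundle of rank $r\ge1$ on $X$. The punctual Quot scheme $\Quot_d=\Quot_d(E)$ parametrises the quotients $E\twoheadrightarrow Q$ of finite length $d\ge 1$. Taking the support gives the Quot--Chow morphism $\mu\colon\Quot_d\to X^{(d)}$ to the symmetric product. A vector bundle $F$ on $X$ induces the \emph{tautological bundle} $F^{\td}$ on $\Quot_d$, with fibres $\Ho^0(F\otimes Q)$.

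The cohomology of these bundles is well understood in two situations. One is the Hilbert scheme of points on a smooth surface, where the derived McKay correspondence is available; see \cite{Sca,KrHilb,KrMcKay}. The other is the case of a smooth projective curve $X$. There, for $r\ge2$, Krug \cite{KrQuot} proved that
\begin{equation}\label{eq:krug}
\begin{aligned}
R\mu_*\sHom(F^{\td},G^{\td})&\cong b_*\bigl(\sHom(F,G)\boxtimes\reg_{X^{(d-1)}}\bigr),\\
\Ext^*(F^{\td},G^{\td})&\cong\Ext^*(F,G)\otimes S^{d-1}\Ho^*(\reg_X),
\end{aligned}
\end{equation}
where $b\colon X\times X^{(d-1)}\to X^{(d)}$ is the addition of cycles. Guided by the Euler characteristics computed by Oprea and Sinha \cite{OS}, he conjectured that for line bundles $L,M_1,\dots,M_m$ with $m<r$, and with $k=\sum k_i$,
\begin{equation}\label{eq:conj}
\Ext^*\Bigl(\bigotimes_{i=1}^m\wedge^{k_i}M_i^{\td},\wedge^\ell L^{\td}\Bigr)\cong
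\bigotimes_{i=1}^mS^{k_i}\Ext^*(M_i,L)\otimes\wedge^{\ell-k}\Ho^*(E\otimes L)\otimes S^{d-\ell}\Ho^*(\reg_X).
\end{equation}
After partial results in \cite{MOS,KrQuot}, Marian and Negu\c t \cite{MN} proved \eqref{eq:conj} for all smooth projective curves. Further Schur functors on $\IP^1$ are treated in \cite{GLS}.

On a surface, $\Quot_d$ is singular as soon as $r,d\ge2$, and in higher dimension it is in general reducible. The closest earlier work in this setting is by Stark \cite{Stark}. He conjectured the case $(m,\ell)=(0,1)$ of \eqref{eq:conj} for surfaces and proved it for $d=2$. In this paper we show that \eqref{eq:krug} and \eqref{eq:conj} are not special to curves.

\subsection*{Summary of results}
All our formulas are instances of one statement, which compares length $d$ with length $1$. Fix vector bundles $F_1,\dots,F_m,G$ on $X$. The exterior algebra
\[
\Lambda_d:=\wedge^\bullet\bigl(F_1^{\td\vee}\oplus\dots\oplus F_m^{\td\vee}\oplus G^{\td}\bigr)
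\]
is graded by tuples $(\bk,\ell)=(k_1,\dots,k_m,\ell)$, with components
\[
\Lambda_d^{\bk,\ell}=\sHom\Bigl(\bigotimes_{j=1}^m\wedge^{k_j}F_j^{\td},\wedge^\ell G^{\td}\Bigr).
\]
For $d=1$, the morphism $\mu$ is the projective bundle $p\colon\IP(E)\to X$, and $F^{\llbracket1\rrbracket}=p^*F\otimes\reg(1)$. Hence $\cB:=\bigoplus_iR^ip_*\Lambda_1$ is an explicit vector bundle on $X$, graded by $(i,\bk,\ell)$. With $\pi\colon X^d\to X^{(d)}$ the quotient morphism, we put
\[
\cB^{(d)}:=\bigl(\pi_*\cB^{\boxtimes d}\bigr)^{\sym_d}.
\]
Here $\sym_d$ acts with Koszul signs, the parity being the sum of the cohomological and the exterior degree. The formulas in question are
\begin{align}
R^i\mu_*\Lambda_d^{\bk,\ell}&\cong\bigl(\cB^{(d)}\bigr)^{i,\bk,\ell},\label{eq:D}\\
\Ext^i\Bigl(\bigotimes_{j=1}^m\wedge^{k_j}F_j^{\td},\wedge^\ell G^{\td}\Bigr)&\cong\bigl(S^d\Ho^*(\IP(E),\Lambda_1)\bigr)^{i,\bk,\ell}.\label{eq:E}
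\end{align}
Whenever \eqref{eq:E} is asserted, $X$ is assumed to be projective. We set
\[
w:=\sum_{j=1}^m\min\{k_j,\rk F_j\}.
\]

\begin{theorem}\label{thm:any}
Let $X$ be any quasi-projective scheme, and assume $\min\{\ell,\rk G\}\le1$.
\begin{enumerate}
\item There is a constant $c\ge2$, depending only on $X$ and $d$, such that \eqref{eq:D} and \eqref{eq:E} hold for all $i$ whenever $r\ge w+c$.
\item For smooth varieties $X$ of arbitrary dimension, $c$ can be chosen to depend only on $d$.
\item Without any condition on $w$, both formulas hold for $i<r-d$.
\end{enumerate}
\end{theorem}

For surfaces, no constant is needed.

\begin{theorem}\label{thm:surf}
Let $X$ be a smooth surface and let $d,r\ge1$. If $\min\{\ell,\rk G\}\le1$ and $w\le r$, then \eqref{eq:D} and \eqref{eq:E} hold for all $i$.
\end{theorem}

Neither inequality in Theorem \ref{thm:surf} can be weakened, for any $d\ge2$ and any $r$; see Proposition \ref{prop:sharp}. Let us make the formulas explicit.

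\begin{cor}\label{cor:explicit}
Let $X$ be projective.
\begin{enumerate}
\item Formula \eqref{eq:krug} holds if $r\ge1+c$, or if $X$ is a smooth surface and $r\ge2$.
\item Formula \eqref{eq:conj} holds if $r\ge m+c$, or if $X$ is a smooth surface and $m<r$.
\item Let $X$ be a smooth surface, $m=r$, and $K=\det E\otimes M_1\otimes\dots\otimes M_r$. Then the left side of \eqref{eq:conj} is isomorphic to
\[
\bigoplus_{j\ge0}\bigl(\wedge^j\Ho^*(K^\vee)\bigr)[j-jr]\otimes\bigotimes_{i=1}^rS^{k_i-j}\Ext^*(M_i,L)\otimes\wedge^{\ell-k+jr}\Ho^*(E\otimes L)\otimes S^{d-\ell-j}\Ho^*(\reg_X).
\]
\end{enumerate}
\end{cor}

\begin{proof}
In (i), we have $\cB^{*,1,0}=0$ and $\cB^{*,1,1}=\sHom(F,G)$. In (ii) and (iii), the components of $\Lambda_1$ are the line bundles $p^*(L^\epsilon\otimes\bigotimes_{i\in I}M_i^\vee)(\epsilon-|I|)$ for $\epsilon\in\{0,1\}$ and $I\subset\{1,\dots,m\}$. Their non-zero direct images are $\reg_X$ and $M_i^\vee\otimes L$, which are even, $E\otimes L$, which is odd, and, if $m=r$, the bundle $K^\vee$ in cohomological degree $r-1$, which is odd. Now expand the symmetric power in \eqref{eq:E}.
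\end{proof}

For $r=1$, part (iii) is Krug's formula for Hilbert schemes \cite{KrMcKay}. Thus the known formulas for Hilbert schemes of surfaces and for Quot schemes of curves are both of the form \eqref{eq:E}.

The vanishing theorem of \cite{KrQuot} also generalises, with any number of additional factors.

\begin{theorem}\label{thm:van}
Assume that $r\ge w+c$, or that $X$ is a smooth surface and $w<r$. Then, for all vector bundles $G_1,\dots,G_t$ on $X$,
\[
R^i\mu_*\Bigl(\bigotimes_{j=1}^m\wedge^{k_j}F_j^{\td\vee}\otimes G_1^{\td}\otimes\dots\otimes G_t^{\td}\Bigr)=0\qquad\text{for }i>0.
\]
If $t<\sum k_j$, the same holds for $i=0$.
\end{theorem}

The explicit bound in Theorem \ref{thm:any}(iii) gives a reconstruction result in every dimension.

\begin{cor}
Let $X$ be a projective variety and $r>d$. Then $F\mapsto F^{\td}$ is fully faithful on vector bundles. In particular, $F^{\td}\cong G^{\td}$ implies $F\cong G$.
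\end{cor}

\begin{proof}
Looking at quotients $E\twoheadrightarrow\IC_x^{\oplus d}$ shows that $\Hom(F,G)\to\Hom(F^{\td},G^{\td})$ is injective. By Theorem \ref{thm:any}(iii), both spaces have the same dimension.
\end{proof}

In dimension at least three, we do not determine the smallest possible constant $c$, and for $r<w+c$ we prove nothing beyond Theorem \ref{thm:any}(iii).

\subsection*{Strategy of the Proofs}
The proofs for curves in \cite{KrQuot,MN} use that the space of full flags of quotients is an iterated projective bundle. This fails in higher dimension. Instead, we regard $\Quot_d$ as an open part of the stack of all morphisms $E\to Q$, surjective or not. On this stack, the direct image of $\Lambda_d^{\bk,\ell}$ can be computed by classical invariant theory, whatever $X$ is.

What remains is the local cohomology along the non-surjective locus. We treat it by the weight method of Teleman \cite{Tel} and Halpern-Leistner \cite{HL}, which Toda \cite{Toda} has applied to Quot schemes of curves. This reduces the problem to bounding the weights in a free resolution of the scheme of commuting matrices. Some bound always exists, and a regularity theorem of Sam and Snowden \cite{SS} makes it uniform in the dimension.

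For surfaces, we obtain the sharp bound from Ginzburg's description of the isospectral commuting variety \cite{Gin}. When $w=r$ the local cohomology no longer vanishes. We compute it by identifying the part of the resolution of extremal weight, and conclude by induction on $d$. The surface case also uses the normality of the commuting scheme, from the recent preprint of Sempliner and Yang \cite{SY}. This only serves to identify $\Quot_d$ with its normalisation; see Remark \ref{rem:norm}.

\subsection*{Structure of the Paper}
Section \ref{sec:basics} contains the local models and the invariant theory. In Section \ref{sec:weights} we set up the weight estimates and prove Theorem \ref{thm:any}. Section \ref{sec:comm} deals with pairs of commuting matrices and completes the proof of Theorem \ref{thm:van}. Theorem \ref{thm:surf} is proved in Section \ref{sec:surf}. In Section \ref{sec:further} we discuss the hypotheses.

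\subsection*{Notation and conventions}
The ground field is $\IC$, and varieties are integral. Symmetric and wedge powers of cohomology groups are taken in the graded sense, and they are zero for negative exponents. For a complex $\cF$, the restriction $\cF|_Z$ is always the derived one. If a cocharacter $\lambda$ acts trivially on $Z$, an equivariant complex on $Z$ is the direct sum of its parts $(-)_j$ of weight $j$. Its \emph{weights} are those $j$ for which this part is not acyclic.

\section{Basics on Quot Schemes and Tautological Bundles}\label{sec:basics}

\subsection{Local models}\label{subsec:local}
We refer to \cite{FR} for the standard facts on zero-dimensional sheaves used here. Let $\fY_d$ be the stack of pairs consisting of a sheaf $Q$ of length $d$ and a morphism $E\to Q$. It contains $\Quot_d$ as an open substack. The tautological bundles extend to $\fY_d$, and $\mu$ extends to $\bar\mu\colon\fY_d\to X^{(d)}$. So, for every bundle $\mathcal U$ built from tautological bundles by tensor operations, we have a restriction morphism
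\begin{equation}\label{eq:res}
\bar\mu_*\mathcal U\longrightarrow R\mu_*\mathcal U .
\end{equation}

Every finite subset of $X$ has an affine neighbourhood $X'$ on which all the given bundles are trivial, and the corresponding open subsets $X'^{(d)}$ cover $X^{(d)}$. For local questions, we may therefore assume that $X=\Spec A$, that $E=W\otimes\reg_X$ with $W=\IC^r$, and that the other bundles are trivial too.

Let $V=\IC^d$, $\bG=\mathrm{GL}(V)$ and $\fg=\mathfrak{gl}(V)$, and let $\bT\subset\bG$ be the diagonal torus. Let $\Rep_d(A)$ be the affine scheme of $A$-module structures on $V$, and let $\cM$ be its coordinate ring. A choice of $n$ generators of $A$ embeds $\Rep_d(A)$ into $\fg^n$. We regard $\cM$ as an equivariant sheaf on $\fg^n$ and, by pull-back, on
\[
Y:=\fg^n\times\Hom(W,V).
\]
For $0\le a\le d$, let $\Sigma_a\subset Y$ consist of those $(x_1,\dots,x_n,v)$ for which the subspace generated by $v(W)$ under the $x_i$ has codimension $a$. The unions $\bigcup_{a'\ge a}\Sigma_{a'}$ are closed. Put $\Sigma=\bigcup_{a\ge1}\Sigma_a$.

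Then $\fY_d=[\Rep_d(A)\times\Hom(W,V)/\bG]$, and $\Quot_d$ is the open part defined by $\Sigma_0$. A representation $U$ of $\bG$ defines a vector bundle on $\fY_d$, again denoted by $U$. The representation $V$ gives $\reg_X^{\td}$. Locally, \eqref{eq:res} is the second arrow of the exact triangle
\begin{equation}\label{eq:triangle}
R\Gamma_\Sigma(Y,\cM\otimes U)^{\bG}\longrightarrow\Gamma(Y,\cM\otimes U)^{\bG}\longrightarrow R\Gamma(\Quot_d,U).
\end{equation}
The coordinates $\chi_i$ of the $\bT$-weights $(\chi_1,\dots,\chi_d)$ of $U$ will be called the \emph{entries} of $U$. The entries of the representation defining $\Lambda_d^{\bk,\ell}$ lie between $-w$ and $\min\{\ell,\rk G\}$.

If $X$ is a smooth variety of dimension $n$, we can reduce further to $X=\IA^n$. Given a cycle $z\in X^{(d)}$, choose $X'$ as above together with an \'etale morphism $\varphi\colon X'\to\IA^n$ which is injective on the support of $z$. The cycles on whose support $\varphi$ is injective form a neighbourhood of $z$. For these cycles, $\varphi$ identifies the formal neighbourhood of the support with that of its image. Hence this neighbourhood of $z$ is \'etale over $(\IA^n)^{(d)}$, and over it $\fY_d$, $\Quot_d$ and the tautological bundles are obtained by base change from those of $\IA^n$.

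\subsection{Direct images from the stack}
The diagonal module structures form a closed subscheme $X^d\subset\Rep_d(A)$. For $U=\IC$, the next lemma is due to Domokos \cite{Dom} and Vaccarino \cite{Vac}. For one and for two matrices, compare the theorems on small representations in \cite{Bro} and \cite[Thm.\ 1.6.1]{Gin}.

\begin{lemma}\label{lem:cov}
If all entries of $U$ are at most $1$, then restriction to $X^d$ is an isomorphism
\[
(\cM\otimes U)^{\bG}\xrightarrow{\ \sim\ }(A^{\otimes d}\otimes U^{\bT})^{\sym_d}.
\]
\end{lemma}

\begin{proof}
We may assume that $U$ is irreducible. Both sides vanish unless the centre of $\bG$ acts trivially. In that case $U^\vee\otimes\det V$ is polynomial of degree $d$, so $U$ is a direct summand of $\Hom(V^{\otimes d},\det V)$. It therefore suffices to treat $U=\Hom(V^{\otimes d},\det V)$.

Now $U^{\bT}$ is the regular representation of $\sym_d$. Evaluation at the tensor $e_1\otimes\dots\otimes e_d$ of standard basis vectors identifies the right side with $A^{\otimes d}$. The restriction map has the section
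\[
\sigma(f_1\otimes\dots\otimes f_d)=\bigl(v_1\otimes\dots\otimes v_d\mapsto f_1v_1\wedge\dots\wedge f_dv_d\bigr).
\]
By the first fundamental theorem for matrices and vectors \cite{Pro}, the space $(\IC[\fg^n]\otimes U)^{\bG}$ is spanned by the expressions $\tr(z_1)\cdots\tr(z_s)\,y_1v_1\wedge\dots\wedge y_dv_d$, where the $y_i$ and $z_j$ are words in the $n$ matrices. This space surjects onto $(\cM\otimes U)^{\bG}$, as $\bG$ is reductive. The traces can be removed by the identity
\[
\tr(z)\,u_1\wedge\dots\wedge u_d=\sum_i u_1\wedge\dots\wedge zu_i\wedge\dots\wedge u_d .
\]
Hence $\sigma$ is surjective.
\end{proof}

\begin{prop}\label{prop:stack}
If $r\ge2$ and $\min\{\ell,\rk G\}\le1$, then $\bar\mu_*\Lambda_d^{\bk,\ell}\cong(\cB^{(d)})^{0,\bk,\ell}$.
\end{prop}

\begin{proof}
The direct sum morphism $\fY_1^d\to\fY_d$ pulls $\Lambda_d$ back to $\Lambda_1^{\boxtimes d}$. This gives a morphism $\bar\mu_*\Lambda_d\to(\bar\mu_*\Lambda_1)^{(d)}$. Locally, and in degree $(\bk,\ell)$, it is the sum of the restriction maps of Lemma \ref{lem:cov} for the representations $S^j(W\otimes V^\vee)\otimes\Lambda_d^{\bk,\ell}$, $j\ge0$. Their entries are at most $1$, so it is an isomorphism. Finally, $\bar\mu_*\Lambda_1=p_*\Lambda_1$ because $r\ge2$.
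\end{proof}

\section{Vanishing of local cohomology}\label{sec:weights}

\subsection{The weight lemma}
Let $\bH$ be a connected reductive group acting on a smooth variety $Y$, and let $\lambda$ be a cocharacter of $\bH$. Let $\bL$ be its centraliser. Let $\bP\supset\bL$ be the parabolic subgroup whose nilradical $\mathfrak u$ has negative $\lambda$-weights. By a \emph{stratum} we mean a smooth locally closed subvariety $S\cong\bH\times^{\bP}S^+$ of $Y$, together with an $\bL$-equivariant affine retraction of $S^+$ onto a smooth closed subvariety $Z$ fixed by $\lambda$. We require that $\lambda$ has positive weights on the ideal $J$ of $Z$ in $S^+$, and on $N|_Z$, where $N$ is the normal bundle of $S$ in $Y$.

The following lemma is a form of the argument in \cite[\S2]{Tel}; see also \cite{HL}.

\begin{lemma}\label{lem:weight}
Let $\cF$ be an equivariant perfect complex on $Y$ such that $(\cF\otimes\det N)|_Z$ has non-negative weights. Then there is an $\reg(Y)^{\bH}$-linear isomorphism
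\[
R\Gamma_S(Y,\cF)^{\bH}\cong R\Gamma\bigl(Z,((\cF\otimes\det N)|_Z)_0\bigr)^{\bL}[-\rk N].
\]
In particular, the left side vanishes if all these weights are positive.
\end{lemma}

\begin{proof}
First let $\cG$ be an equivariant perfect complex on $S$ such that $\cG|_Z$ has non-negative weights. The $J$-adic filtration of $\cG|_{S^+}$ is finite in each weight and has the quotients $\cG|_Z\otimes J^i/J^{i+1}$. So $R\Gamma(S^+,\cG)$ has non-negative weights, and its part of weight zero is $R\Gamma(Z,(\cG|_Z)_0)$. Now $R\Gamma(S,\cG)^{\bH}$ is the $\bP$-cohomology of $R\Gamma(S^+,\cG)$. It is computed by the Chevalley--Eilenberg complex $(\wedge^\bullet\mathfrak u^\vee\otimes R\Gamma(S^+,\cG))^{\bL}$. Since $\mathfrak u^\vee$ has positive weights and $\bL$-invariants have weight zero,
\[
R\Gamma(S,\cG)^{\bH}\cong R\Gamma(Z,(\cG|_Z)_0)^{\bL}.
\]

Shrinking $Y$, we may assume that $S$ is closed. The only local cohomology sheaf of $\reg_Y$ along $S$ lies in degree $\rk N$. It has an exhaustive increasing filtration with quotients $S^jN\otimes\det N$ for $j\ge0$. Apply the first paragraph to $\cG=\cF|_S\otimes S^jN\otimes\det N$. The terms with $j>0$ have positive weights and contribute nothing. The term $j=0$ gives the assertion.
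\end{proof}

\subsection{The strata $\Sigma_a$}\label{subsec:strata}
We return to $Y=\fg^n\times\Hom(W,V)$. For $1\le a\le d$, choose a decomposition $V=V'\oplus V''$ into coordinate subspaces with $\dim V''=a$. Let $\lambda$ act with weight $0$ on $V'$ and weight $1$ on $V''$. Then $\bL=\mathrm{GL}(V')\times\mathrm{GL}(V'')$, and $\bP$ is the stabiliser of $V'$. We have
\[
\fg=\fl\oplus\fm_+\oplus\fm_-,\qquad\fm_+=\Hom(V',V''),\qquad\fm_-=\Hom(V'',V').
\]
The spaces $\fm_\pm$ have weight $\pm1$ and dimension
\[
e:=a(d-a).
\]
Let $S^+\subset(\fl\oplus\fm_-)^n\times\Hom(W,V')$ be the open subset where $v(W)$ generates $V'$. Sending a point of $\Sigma_a$ to the subspace generated by $v(W)$ shows that $\Sigma_a\cong\bG\times^{\bP}S^+$. The variety $S^+$ is a vector bundle with fibre $\fm_-^n$ over $Z=S^+\cap(\fl^n\times\Hom(W,V'))$, and there is an exact sequence
\[
0\to\fm_+\otimes\reg_Z\to\bigl(\fm_+^n\oplus\Hom(W,V'')\bigr)\otimes\reg_Z\to N|_Z\to0 .
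\]
So $\Sigma_a$ is a stratum, and
\begin{equation}\label{eq:detN}
\det N|_Z\cong(\det\fm_+)^{n-1}\otimes(\det V'')^r\quad\text{has weight}\quad\rk N=(n-1)e+ra.
\end{equation}
We say that $\cM$ has \emph{defect at most $\delta$} if, for all $1\le a\le d$, the weights of $\cM|_{\fl^n}$ are at least $-(n-1)e-\delta a$.

\begin{prop}\label{prop:window}
Let $U$ be a representation of $\bG$.
\begin{enumerate}
\item Suppose that $\cM$ has defect at most $\delta$, that the entries of $U$ are at least $-w$, and that $w+\delta<r$. Then $R\Gamma_\Sigma(Y,\cM\otimes U)^{\bG}=0$.
\item We always have $\Ho^i_\Sigma(Y,\cM\otimes U)=0$ for $i\le r-d$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{eq:detN}, the weights of $(\cM\otimes U\otimes\det N)|_Z$ are at least $(r-w-\delta)a>0$. Apply Lemma \ref{lem:weight} to each $\Sigma_a$ with $a\ge1$.

(ii) We may assume $r\ge d$. The maximal minors of $v$ vanish on $\Sigma$. The ideal which they generate in $\IC[\Hom(W,V)]$ has height $r-d+1$, so it contains a regular sequence of this length. The sequence stays regular after tensoring over $\IC$ with the vector space $\cM\otimes U$.
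\end{proof}

\begin{lemma}\label{lem:defect}
For every finitely generated $A$, the defect of $\cM$ is finite. For $A=\IC[x_1,\dots,x_n]$, it is bounded in terms of $d$ alone.
\end{lemma}

\begin{proof}
The complex $\cM|_{\fl^n}$ is bounded with coherent cohomology, and $\lambda$ acts trivially on $\fl^n$. So it has only finitely many weights.

Sam and Snowden \cite{SS} prove that, for a finite-dimensional vector space $P$, every finitely generated module over the twisted commutative algebra $S^\bullet(P\otimes\IC^\infty)$ has finite Castelnuovo--Mumford regularity. We apply this to the quotient of $S^\bullet(\fg^\vee\otimes\IC^\infty)$ by the entries of all commutators. Its value on $\IC^n$ is $\cM$, and evaluation on $\IC^n$ commutes with Koszul homology. Hence the graded $\IC[\fg^n]$-module $\cM$ has regularity at most $\varrho$, for some $\varrho$ depending only on $d$.

It follows that $\Tor_i^{\IC[\fg^n]}(\cM,\IC)$ is a subquotient of $\bigoplus_{j\le\varrho}\wedge^i(\fg^n)^\vee\otimes S^j(\fg^n)^\vee$. So its $\lambda$-weights are at least $-ne-\varrho$. Restricting the equivariant minimal free resolution of $\cM$ to $\fl^n$ gives the same bound for $\cM|_{\fl^n}$. As $e\le(d-1)a$, the defect is at most $d-1+\varrho$.
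\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}, and of Theorem \ref{thm:van} for $r\ge w+c$]
Cover $X^{(d)}$ by finitely many $X_j^{(d)}$ with $X_j\subset X$ open and affine. Choose $c\ge2$ such that the corresponding modules $\cM$ have defect at most $c-1$. Let $r\ge w+c$. By \eqref{eq:triangle} and Proposition \ref{prop:window}(i), the morphism \eqref{eq:res} is an isomorphism for the bundles $\mathcal U$ in both theorems, provided that all the given bundles on $X$ are trivial. As the assertion is local on $X^{(d)}$, it holds for arbitrary bundles. If $X$ is a smooth variety, the reduction to $\IA^n$ and Lemma \ref{lem:defect} give a constant $c$ depending only on $d$.

This proves the vanishing of the higher direct images. If $t<\sum k_j$ in Theorem \ref{thm:van}, the centre of $\bG$ acts on $\Gamma(Y,\cM\otimes U)$ with negative weights, so the direct image vanishes too.

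The components of $\Lambda_1$ of degree at most $(\bk,\ell)$ are pull-backs from $X$ twisted by $\reg(j)$ with $j\ge-w>-r$. Hence $(\cB^{(d)})^{i,\bk,\ell}=0$ for $i>0$, and \eqref{eq:D} follows from Proposition \ref{prop:stack}. If $X$ is projective, the K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
\Ho^*(X^{(d)},\cB^{(d)})\cong\bigl(\Ho^*(X,\cB)^{\otimes d}\bigr)^{\sym_d}\cong S^d\Ho^*(\IP(E),\Lambda_1).
\end{equation}
The last step uses that each component of $\Lambda_1$ has at most one non-zero direct image under $p$. This gives \eqref{eq:E}, and completes the proof of (i) and (ii).

For (iii), we may assume $r>d$. By Proposition \ref{prop:window}(ii), the morphism \eqref{eq:res} is an isomorphism on cohomology sheaves of degree $i<r-d$. Also, $\cB$ is concentrated in the cohomological degrees $0$ and $r-1\ge r-d$. So the same argument applies in degrees $i<r-d$.
\end{proof}

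For $X=\IA^1$, the module $\cM$ is free and has defect $0$. So the proof also recovers the results of \cite{KrQuot,MN} quoted as \eqref{eq:krug} and \eqref{eq:conj}, for $r\ge 2$.

\section{Pairs of commuting matrices}\label{sec:comm}

In this section $X=\IA^2$. So $\cM$ is the coordinate ring of the commuting scheme $\fC_d\subset\fg^2$, which is irreducible of dimension $d^2+d$.

Let $\fh$ be a reductive Lie algebra with flag variety $\Fl_\fh$, and let $\fb$ denote the universal Borel subalgebra. On the total space of $\fb^2\subset\Fl_\fh\times\fh^2$, the commutator is a section of the vector bundle $[\fb,\fb]$. Let $\cA_\fh$ be the Koszul complex of this section. Let $\cK_\fh$ be its push-forward to $\Fl_\fh\times\fh^2$, and let $\cR_\fh$ be the derived push-forward of $\cK_\fh$ to $\fh^2$. We use the following results.

\begin{theorem}\label{thm:input}\
\begin{enumerate}
\item \textup{(Ginzburg \cite[Thm.\ 1.3.4, \S1.4, Cor.\ 1.5.1, \S4]{Gin})} The complex $\cR_\fh$ is a sheaf, namely the push-forward of the structure sheaf of the normalised isospectral commuting variety. It is Cohen--Macaulay, and its support is the commuting variety of $\fh$. Its Weyl group invariants are the structure sheaf of the normalised commuting variety.
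\item \textup{(Sempliner--Yang \cite{SY})} The scheme $\fC_d$ is normal.
\end{enumerate}
\end{theorem}

In particular, $\cM$ is Cohen--Macaulay and is a $\bG$-equivariant direct summand of $\cR_\fg$. We fix $1\le a\le d$ and use the notation of Subsection \ref{subsec:strata}. The next lemma is a version of the compatibility of product and coproduct for quasi-BPS categories found by P\u adurariu and Toda \cite{PT}. We give a direct proof of the form that we need.

\begin{lemma}\label{lem:R}
The weights of $\cR_\fg|_{\fl^2}$ are at least $-e$. The part of weight $-e$ is $\cN[e]$, where the $\IC[\fl^2]$-module $\cN$ is an iterated extension of copies of $\cR_\fl$.
\end{lemma}

\begin{proof}
By base change, $\cR_\fg|_{\fl^2}$ is the cohomology of the restriction of $\cK_\fg$ to $\Fl_\fg\times\fl^2$. Each $\bP$-orbit $O\subset\Fl_\fg$ is an affine bundle over a component $\Phi$ of the $\lambda$-fixed locus. Over $\Phi$, we have a decomposition $\fb=\fb_0\oplus\fb_+\oplus\fb_-$ with $\fb_0\subset\fl$ and $\fb_\pm\subset\fm_\pm$. The map $\fb\mapsto\fb_0$ identifies $\Phi$ with $\Fl_\fl$. Thus $O\times\fl^2$ is a stratum for the group $\bH=\mathbb G_m$ acting through $\lambda$, with $Z=\Phi\times\fl^2$. Its normal bundle along $Z$ is $N=\fm_+/\fb_+$. Put $q=\rk N$.

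Over $\Phi$, the subbundles $\fb^2$ and $\fl^2$ of $\fg^2$ meet cleanly in $\fb_0^2$, with excess bundle
\[
\mathcal E=(N\oplus\fm_-/\fb_-)^{\oplus2}.
\]
Push-forward from $\fb^2$ followed by restriction to $\fl^2$ is a Fourier--Mukai functor. Its kernel has the cohomology sheaves $\wedge^i\mathcal E^\vee\otimes\reg_{\fb_0^2}$ in degree $-i$. Moreover, on $\fb_0^2$ the commutator lies in the first summand of $[\fb,\fb]=[\fb_0,\fb_0]\oplus\fb_+\oplus\fb_-$, so
\[
\cA_\fg|_{\fb_0^2}\cong\bigoplus_j\cA_\fl\otimes\wedge^j(\fb_+\oplus\fb_-)^\vee[j].
\]
Truncating the kernel, we see that $\cK_\fg|_Z$ is an iterated extension of the complexes
\[
\cK_\fl\otimes\wedge^j(\fb_+\oplus\fb_-)^\vee\otimes\wedge^i\mathcal E^\vee[i+j].
\]
Here $\cK_\fl$ has weight zero. The summands of weight $1$ in $\fb_+\oplus\fb_-\oplus\mathcal E$ form the bundle $\fb_+\oplus N^{\oplus2}$ of rank $e+q$, and the other summands have weight $-1$. So the lowest weight of $\cK_\fg|_Z$ is $-e-q$, and the part of this weight is
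\[
\cK_\fl\otimes\det(\fb_+\oplus N^{\oplus2})^\vee[e+q].
\]
After tensoring with $\det N[-q]$, this becomes $\cK_\fl\otimes\det\fm_+^\vee[e]$, of weight $-e$. The line bundle $\det\fm_+^\vee$ is constant on $\Phi$.

Apply Lemma \ref{lem:weight} to the twists of $\cK_\fg|_{\Fl_\fg\times\fl^2}$ by the characters of weight at least $e$. It shows that the local cohomology along $O\times\fl^2$ has no weights below $-e$, and that its part of weight $-e$ is $\cR_\fl[e]$. As the orbits $O$ stratify $\Fl_\fg$, the lemma follows.
\end{proof}

Write $\fC_\fl=\fC_{d-a}\times\fC_a$. This is the scheme-theoretic intersection $\fC_d\cap\fl^2$.

\begin{prop}\label{prop:extremal}
The weights of $\cM|_{\fl^2}$ are at least $-e$, so $\cM$ has defect at most $0$. There is an $\bL$-equivariant isomorphism
\[
(\cM|_{\fl^2}\otimes\det\fm_+)_0\cong\reg_{\fC_\fl}[e].
\]
\end{prop}

\begin{proof}
Since $\cM$ is a summand of $\cR_\fg$, Lemma \ref{lem:R} gives the first assertion. It also shows that the left side is $\cN'[e]$ for an $\bL$-equivariant sheaf $\cN'$ whose underlying module is a summand of $\cN$.

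Let $\Delta\subset\fC_\fl$ be the closed subset where the supports of the modules $V'$ and $V''$ in $\IA^2$ meet. The group $\IA^2$ acts freely on $\fC_\fl$ by translating $V''$, and every orbit meets $\Delta$ in finitely many points. So $\Delta$ has codimension at least two in $\fC_\fl$. By Theorem \ref{thm:input}, the sheaves $\reg_{\fC_\fl}$ and $\cR_\fl$ have depth at least two along $\Delta$. This property passes to extensions and summands, hence to $\cN'$. It is therefore enough to construct the isomorphism away from $\Delta$.

Put $\fm=\fm_+\oplus\fm_-$. Let $Y'\subset\fg^2$ be the zero scheme of the $\fm$-component of the commutator. It contains $\fC_d$ and $\fl^2$. At a point $(x,y)\in\fC_\fl\setminus\Delta$, a general linear combination of $\mathrm{ad}\,x$ and $\mathrm{ad}\,y$ is invertible on $\fm$. So, near $\fC_\fl\setminus\Delta$, the scheme $Y'$ is smooth of codimension $2e$, with conormal bundle $\fm^\vee\otimes\reg_{Y'}$. There,
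\[
\Tor_i^{\fg^2}(\reg_{Y'},\reg_{\fl^2})\cong\wedge^i\fm^\vee\otimes\reg_{\fl^2}.
\]
Inside $Y'$, the subvariety $\fl^2$ is locally cut out by $2e$ equations. These form a regular sequence on $\cM$, because $\fC_d$ is Cohen--Macaulay and $\fC_\fl$ has codimension $2e$ in $\fC_d$. Hence $\cM$ and $\reg_{\fl^2}$ are Tor-independent over $Y'$. The change of rings spectral sequence now gives $\bL$-equivariant isomorphisms
\[
\Tor_i^{\fg^2}(\cM,\reg_{\fl^2})\cong\wedge^i\fm^\vee\otimes\reg_{\fC_\fl}
\]
away from $\Delta$. The part of weight $-e$ of $\wedge^e\fm^\vee$ is $\det\fm_+^\vee$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:van} for surfaces]
We reduce to $X=\IA^2$. By Propositions \ref{prop:extremal} and \ref{prop:window}(i), the morphism \eqref{eq:res} is an isomorphism for $w<r$. We conclude as in Section \ref{sec:weights}.
\end{proof}

\section{Computation of the Extension Groups on Surfaces}\label{sec:surf}

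Let $X$ be a smooth surface. Let $\iota\colon X^{(d)}_\circ\to X^{(d)}$ be the inclusion of the locus of reduced cycles, and let $X^d_\circ$ be its preimage in $X^d$. Both have complements of codimension at least two. We call a quasi-coherent sheaf $\cF$ on $X^{(d)}$ \emph{saturated} if $\cF\to\iota_*\iota^*\cF$ is an isomorphism. This is an \'etale local condition, and it is preserved by extensions. Morphisms between saturated sheaves are the same as morphisms between their restrictions to $X^{(d)}_\circ$.

The sheaf $\cB^{(d)}$ is saturated, being a summand of the push-forward of a vector bundle on $X^d$. The same holds for
\[
\langle\rho\rangle:=(\pi_*\reg_{X^d}\otimes\rho)^{\sym_d},
\]
where $\rho$ is any representation of $\sym_d$. The functor $\rho\mapsto\langle\rho\rangle$ is exact.

\begin{prop}\label{prop:sat}
Let $X=\IA^2$, and let $U$ be a representation of $\bG$ with entries between $-r$ and $1$. Then every $R^i\mu_*U$ is of the form $\langle\rho\rangle$. In particular, it is saturated.
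\end{prop}

\begin{proof}
As $X^{(d)}$ is affine, we identify sheaves on it with their global sections. We first look at the situation over $X^{(d)}_\circ$. There a module is a direct sum of $d$ distinct simple ones, so $\fY_d$ restricts to
\[
\bigl[X^d_\circ\times(W^\vee)^d\big/\,\bT\rtimes\sym_d\bigr].
\]
The stratum $\Sigma_a$ becomes the locus where exactly $a$ of the $d$ vectors in $W^\vee$ vanish. This condition does not involve the factor $X^d_\circ$. In particular, $R^i\mu_*U$ agrees over $X^{(d)}_\circ$ with $\langle\Ho^i((\IP^{r-1})^d,U)\rangle$. So it suffices to prove that $R^i\mu_*U$ is saturated. We use induction on $d$, the case $d=0$ being trivial.

\emph{Step 1: a single stratum.} Let $a\ge1$ and put $U_a=(U\otimes(\det V'')^r)_0$. All entries of $U\otimes(\det V'')^r$ with respect to $\mathrm{GL}(V'')$ are non-negative. So its $\lambda$-weights are non-negative, and $\mathrm{GL}(V'')$ acts trivially on $U_a$. Thus $U_a$ is a representation of $\mathrm{GL}(V')$, again with entries between $-r$ and $1$. By \eqref{eq:detN} and Proposition \ref{prop:extremal}, Lemma \ref{lem:weight} applies to $\cM\otimes U$ and gives
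\[
R\Gamma_{\Sigma_a}(Y,\cM\otimes U)^{\bG}\cong R\Gamma(Z,\reg_{\fC_\fl}\otimes U_a)^{\bL}[-ra]\cong R\Gamma(\Quot_{d-a},U_a)\otimes\reg(X^{(a)})[-ra].
\]
In the last step we used $\reg(\fC_a)^{\mathrm{GL}(V'')}=\reg(X^{(a)})$ from Lemma \ref{lem:cov}. These isomorphisms are linear over $\IC[\fg^2]^{\bG}$, hence over its quotient $\reg(X^{(d)})$. This ring acts on the right side through $X^{(d-a)}\times X^{(a)}\to X^{(d)}$. By the induction hypothesis, each $\Ho^i_{\Sigma_a}(Y,\cM\otimes U)^{\bG}$ is of the form $\langle\rho\rangle$, with $\rho$ induced from $\sym_{d-a}\times\sym_a$. It vanishes for $i<ra$.

\emph{Step 2: the union of the strata.} The stratification of $\Sigma$ gives a spectral sequence of $\reg(X^{(d)})$-modules
\[
E_1=\bigoplus_{a\ge1}\Ho^*_{\Sigma_a}(Y,\cM\otimes U)^{\bG}\ \Longrightarrow\ \Ho^*_\Sigma(Y,\cM\otimes U)^{\bG}=:H^*_\Sigma .
\]
Let $(\bar E_s,\bar d_s)$ be the corresponding spectral sequence for the $\bT$-invariant local cohomology of $\reg\otimes U$ on $(W^\vee)^d$. It consists of representations of $\sym_d$. By the first paragraph, $(E_s,d_s)$ agrees with $(\langle\bar E_s\rangle,\langle\bar d_s\rangle)$ over $X^{(d)}_\circ$.

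If $E_s$ is saturated, this identification extends to $X^{(d)}$, including the differential. Then $E_{s+1}\cong\langle\bar E_{s+1}\rangle$ by exactness, so $E_{s+1}$ is saturated too. By Step 1, all pages are therefore saturated, and hence so is every $H^i_\Sigma$. Moreover, $H^0_\Sigma=0$.

\emph{Step 3: conclusion.} The triangle \eqref{eq:triangle} gives $R^i\mu_*U\cong H^{i+1}_\Sigma$ for $i\ge1$, and an exact sequence
\[
0\to\Gamma(Y,\cM\otimes U)^{\bG}\to\mu_*U\to H^1_\Sigma\to0 .
\]
By Lemma \ref{lem:cov}, the first term is $\langle(S^\bullet(W\otimes V^\vee)\otimes U)^{\bT}\rangle$. So all $R^i\mu_*U$ are saturated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surf}]
Over $X^{(d)}_\circ$, the Quot scheme is the free quotient of $\IP(E)^d$ by $\sym_d$, and $\Lambda_d$ pulls back to $\Lambda_1^{\boxtimes d}$. So the K\"unneth formula gives an isomorphism of sheaves of algebras $R^*\mu_*\Lambda_d\cong\cB^{(d)}$ over $X^{(d)}_\circ$.

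From now on we consider only degrees $(\bk',\ell')\le(\bk,\ell)$, compared componentwise. They all satisfy the hypotheses of the theorem. In these degrees, $R^*\mu_*\Lambda_d$ is saturated by Proposition \ref{prop:sat} and the reduction to $\IA^2$. So the isomorphism extends to $X^{(d)}$, compatibly with products. This proves \eqref{eq:D}.

Now let $X$ be projective. By \eqref{eq:kunneth}, it remains to show that the Leray spectral sequence of $\mu$ for $\Lambda_d^{\bk,\ell}$ degenerates at $E_2$. For $r=1$ there are no higher direct images, so let $r\ge2$. The Leray spectral sequence for $\Lambda_d$ is multiplicative, and its differentials preserve the degree $(\bk',\ell')$. In the degrees considered, its $E_2$-page is the algebra $(B^{\otimes d})^{\sym_d}$, where $B=\Ho^*(X,\cB)$. This algebra is generated by the elements
\[
\tau(\beta)=\sum_{j=1}^d1^{\otimes(j-1)}\otimes\beta\otimes1^{\otimes(d-j)},\qquad\beta\in B\text{ homogeneous}.
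\]
Indeed, for $s\le d$ the product $\tau(\beta_1)\cdots\tau(\beta_s)$ is a non-zero multiple of the symmetrisation of $\beta_1\otimes\dots\otimes\beta_s\otimes1^{\otimes(d-s)}$, up to symmetrised tensors with more factors equal to $1$. So it suffices to show that all differentials vanish on the $\tau(\beta)$.

Let $\beta\ne0$ have degree $(\bk',\ell')$. Then $k'_j\le\min\{k_j,\rk F_j\}$, so $|\bk'|:=\sum k_j'\le r$. In the same way, $\ell'\le1$. A non-zero component $\cB^{i,\bk'',\ell''}$ with $(\bk'',\ell'')\le(\bk',\ell')$ is of one of two types:
\[
i=0\ \text{ and }\ |\bk''|\le\ell'',\qquad\text{or}\qquad i=r-1,\ \ |\bk''|=r\ \text{ and }\ \ell''=0.
\]
Consider a tensor product of such components with total degree $(\bk',\ell')$. If $|\bk'|<r$, it has no factor of the second type. If $|\bk'|=r$, it has exactly one, because $r>\ell'$. In both cases, \eqref{eq:D} shows that $R^i\mu_*\Lambda_d^{\bk',\ell'}$ is non-zero for at most one $i$. Hence all differentials vanish in degree $(\bk',\ell')$. This proves \eqref{eq:E}.
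\end{proof}

\begin{remark}\label{rem:norm}
Without Theorem \ref{thm:input}(ii), our arguments prove the surface statements for the normalisation of $(\Quot_d)_{\mathrm{red}}$. One replaces $\cM$ by the coordinate ring of the normalised commuting variety, and Lemma \ref{lem:cov} by \cite[Thm.\ 1.6.1(ii)]{Gin}. In Proposition \ref{prop:extremal} one also uses that $\bG\times^{\bL}(\fC_\fl\setminus\Delta)\to\fC_d$ is \'etale, so that away from $\Delta$ normalisation commutes with the intersection with $\fl^2$. Theorem \ref{thm:any} does not use Theorem \ref{thm:input} at all.
\end{remark}

\section{Further remarks}\label{sec:further}

\subsection{The range for surfaces is optimal}

\begin{prop}\label{prop:sharp}
Let $X$ be a smooth surface, $d\ge2$ and $r\ge1$.
\begin{enumerate}
\item Let $F_1,\dots,F_{r+1}$ be line bundles, $\bk=(d,\dots,d)$ and $\ell=0$, so that $w=r+1$. Then \eqref{eq:D} fails. If $X$ is projective and $F_1^\vee$ is sufficiently ample, then \eqref{eq:E} fails too.
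\item For $m=0$ and $\ell=\rk G=2$, formula \eqref{eq:D} fails.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Put $h=d(r-1)+1$ and $\Lambda=\Lambda_d^{\bk,0}$. As $\cB^{(d)}$ vanishes in cohomological degree $h$, we have to show that $R^h\mu_*\Lambda\ne0$.

For distinct points $x,x_3,\dots,x_d$, the reduced fibre of $\mu$ over $2x+x_3+\dots+x_d$ is $P\times(\IP^{r-1})^{d-2}$, where $P$ parametrises the quotients of length two supported at $x$. The variety $\tilde P$ of flags $E\twoheadrightarrow Q_2\twoheadrightarrow Q_1$ of such quotients maps birationally onto $P$. Let $L_1$ and $L_2$ be the line bundles with fibres $Q_1$ and $\ker(Q_2\to Q_1)$. Then $\tilde P$ is the projectivisation of a bundle $\mathcal V$ on $\IP^{r-1}$, whose fibre is that of $\ker(E\to Q_1)$ at $x$. There is an exact sequence
\[
0\to L_1^{\oplus2}\to\mathcal V\to\reg^{\oplus r}\to L_1\to0 .
\]
So $\dim\tilde P=2r-1$ and $\omega_{\tilde P}\cong L_1^{1-r}\otimes L_2^{-r-1}$. By Serre duality,
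\[
\Ho^{2r-1}\bigl(\tilde P,(L_1\otimes L_2)^{-r-1}\bigr)\cong\Ho^0(\IP^{r-1},\reg(2))^\vee\ne0 .
\]
Top cohomology surjects under a birational morphism of projective varieties, since the dual trace map is injective. Also $\Ho^{r-1}(\IP^{r-1},\reg(-r-1))\ne0$. Hence $\Lambda$ has non-zero $\Ho^h$ on the reduced fibre. As this fibre has dimension $h$, the theorem on formal functions gives $R^h\mu_*\Lambda\ne0$.

Twisting $F_1^\vee$ by an ample line bundle twists $\Lambda$ by the pull-back of an ample line bundle on $X^{(d)}$. For a high twist, Serre's theorems give $\Ho^h(\Lambda)\cong\Ho^0(R^h\mu_*\Lambda)\ne0$, while the right side of \eqref{eq:E} is concentrated in degree $h-1$.

(ii) We may take $X=\IA^2$ and work near the cycle $d\cdot0$. The bundle $\wedge^2(V\oplus V)$ has the summand $S^2V$, so it suffices to show that $\mu_*S^2V$ is not saturated there. Its saturation is $\langle\rho\rangle$, where
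\[
\rho=\Ho^0\bigl((\IP^{r-1})^d,S^2V\bigr)=\bigoplus_iS^2W\oplus\bigoplus_{i<j}W\otimes W .
\]
Both modules are graded by the scaling action on $\IA^2$. In degree zero, $\langle\rho\rangle$ is $\rho^{\sym_d}=(S^2W)^{\oplus2}$. Since \eqref{eq:res} is an isomorphism for $S^2V$, the degree zero part of $\mu_*S^2V$ is only $(S^2(W\otimes V^\vee)\otimes S^2V)^{\bG}=S^2W$. So the cokernel of the saturation map is a non-zero graded module, and its support contains $d\cdot0$.
\end{proof}

\subsection{Small rank on singular schemes}
For general $X$, the constant $c$ has to grow with $d$. Let $A=\IC[x,y]/(xy,y^2)$, so that $X$ is a line with an embedded point at $0$, and let $r=d\ge2$.

The function $\det(y)\in\cM$ is non-zero, as it restricts to $y^{\otimes d}$ on $X^d$. By Cramer's rule, it is annihilated by all entries of the matrices $x$ and $y$. So $\reg_{\Quot_d}$ contains the skyscraper sheaf of the point $[E\twoheadrightarrow E|_0]$. It follows that $\mu_*\sHom(\reg_X^{\td},\reg_X^{\td})$ has at least $d^2$ independent sections supported at $d\cdot0$. In $A^{\otimes d}$, and hence in $b_*\reg_{X\times X^{(d-1)}}$, the only such sections are the multiples of $y^{\otimes d}$.

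Thus the first formula of \eqref{eq:krug} fails in cohomological degree $0=r-d$. So $c\ge d$ for this $X$, and the inequality $i<r-d$ in Theorem \ref{thm:any}(iii) cannot be replaced by $i\le r-d$.

\end{document}
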